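\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Ground States of $L^2$-Critical Fermionic Schr\"odinger Systems with Coulomb Potential: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Guo and Zhang proved that the $L^2$-critical system of $N$ fermions in a Coulomb potential has minimizers exactly when the attractive strength $a$ lies below the finite-rank Lieb--Thirring constant $a_N^*$. For $N=2,3$ they also described the concentration of minimizers as $a\nearrow a_N^*$. We give a short proof of all three of their theorems. It rests on the weak lower semicontinuity of the Lieb--Thirring deficit on systems whose Gram matrix is at most the identity, and it needs no spatial cut-off and no decay estimate. The proof gives the concentration behavior for every $N$, and it shows that each limiting orbital is either normalized or zero.
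\end{abstract}

\tableofcontents

\section{Introduction}

Consider $N$ spinless fermions in $\R^3$ which attract each other with strength $a>0$ and move in the Coulomb potential
\begin{equation}\label{V}
V(x)=-\sum_{k=1}^K\frac1{|x-y_k|}
\end{equation}
of $K\ge1$ distinct points $y_1,\dots,y_K$. A system of orbitals $u=(u_1,\dots,u_N)\in H^1(\R^3,\R^N)$ defines the operator $\gamma_u=\sum_{i=1}^N|u_i\rangle\langle u_i|$, with density $\rho_{\gamma_u}=|u|^2=\sum_i u_i^2$. In the $L^2$-critical case its energy is
\[
\E_a(u):=\Tr(-\Delta+V)\gamma_u-a\int_{\R^3}\rho_{\gamma_u}^{5/3}dx
=\int_{\R^3}\big(|\nabla u|^2+V|u|^2-a|u|^{10/3}\big)dx.
\]
We study the problem
\begin{equation}\label{E}
E_a(N):=\inf\big\{\E_a(u):\ u\in H^1(\R^3,\R^N),\ (u_i,u_j)_{L^2}=\delta_{ij}\big\},
\end{equation}
and we call $\gamma_u$ a minimizer when $u$ attains the infimum. The derivation of \eqref{E} from the many-body problem is discussed in \cite{CG,CGZ,GLN}.

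The threshold for \eqref{E} is the best constant of the dual finite-rank Lieb--Thirring inequality,
\begin{equation}\label{astar}
a_N^*:=\inf\Big\{\frac{\|\gamma_u\|^{2/3}\,\Tr(-\Delta\gamma_u)}{\int_{\R^3}\rho_{\gamma_u}^{5/3}dx}:\ 0\ne u\in H^1(\R^3,\R^N)\Big\},
\end{equation}
where $\|\cdot\|$ is the operator norm. It is nonincreasing in $N$, and it is positive by the Gagliardo--Nirenberg inequality for $|u|$. Frank, Gontier and Lewin, who denote it by $K^{(N)}_{5/3,3}$, proved in \cite[Theorem 6 and Proposition 11]{FGL} that\footnote{They show that $a_m^*$ is attained, and that $a_{2r}^*<a_r^*$ whenever $a_r^*$ has an optimizer of rank $r$. If $r$ is the rank of an optimizer of $a_m^*$, then $a_{2m}^*\le a_{2r}^*<a_r^*=a_m^*$. Allowing complex orbitals does not change the constants; see Remark \ref{complex}.}
\begin{equation}\label{strict}
a_{2m}^*<a_m^*\quad\text{for every integer } m\ge1.
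\end{equation}
This inequality is also an input of \cite{CGZ}. It is the only result beyond textbook material that we use, and we need it only for the concentration behavior.

\begin{defn}[Ground states]
An orthonormal system $u\in H^1(\R^3,\R^N)$ is a \emph{ground state} if
\begin{equation}\label{EL}
H_Vu_i:=\Big[-\Delta+V-\frac53a|u|^{4/3}\Big]u_i=\mu_iu_i\quad\text{in }\R^3,\quad i=1,\dots,N,
\end{equation}
and $\mu_1<\mu_2\le\dots\le\mu_N\le0$ are the $N$ lowest eigenvalues of $H_V$, repeated according to multiplicity.
\end{defn}

\subsection{Main results}

The first result is \cite[Theorem 1.1]{CGZ}.

\begin{thm}\label{th1}
Let $N\ge1$.
\begin{enumerate}
\item If $0<a<a_N^*$, then $E_a(N)$ has a minimizer. Every minimizer equals $\gamma_u$ for some ground state $u$ of \eqref{EL} with $\mu_N<0$.
\item If $a\ge a_N^*$, then $E_a(N)=-\infty$, and so there is no minimizer.
\end{enumerate}
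\end{thm}

The second result describes the limit $a\nearrow a_N^*$ for all $N$ at once.

\begin{thm}\label{th2}
Let $N\ge1$, $a_n\nearrow a_N^*$ and $\eps_n:=a_N^*-a_n$. Let $\gamma_{u^n}$ be a minimizer of $E_{a_n}(N)$, where $u^n$ is a ground state as in Theorem \ref{th1}. After passing to a subsequence, there are a point $y_{k_*}\in\{y_1,\dots,y_K\}$ and a system $w\in H^1(\R^3,\R^N)$ such that
\begin{equation}\label{wn}
w^n(x):=\eps_n^{3/2}u^n(\eps_nx+y_{k_*})
\end{equation}
has the following properties.
\begin{enumerate}
\item $w^n\to w$ in $L^\infty(\R^3)$ and $\nabla w^n\to\nabla w$ in $L^2(\R^3)$. The operator $\gamma:=\gamma_w$ is an optimizer of $a_N^*$, and its rank $R$ satisfies $R>N/2$ and $a_R^*=a_N^*$.
\item The functions $w_1,\dots,w_R$ are orthonormal, and $w_i^n\to w_i$ in $H^1(\R^3)$ for $i\le R$. For $i>R$ one has $w_i\equiv0$.
\item The energy satisfies
\begin{equation}\label{energy}
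\lim_{n\to\infty}\eps_nE_{a_n}(N)=-\int_{\R^3}\rho_\gamma^{5/3}dx=-\frac12\int_{\R^3}\frac{\rho_\gamma}{|x|}dx=-\frac{\Tr(-\Delta\gamma)}{a_N^*}.
\end{equation}
\end{enumerate}
\end{thm}

The conditions $R>N/2$ and $a_R^*=a_N^*$ immediately give the following special cases.

\begin{cor}\label{cor}
In the setting of Theorem \ref{th2}:
\begin{enumerate}
\item If $N=2$, or more generally if $a_{N-1}^*>a_N^*$, then $R=N$. Hence $w$ is orthonormal and $w^n\to w$ in $H^1(\R^3)\cap L^\infty(\R^3)$.
\item If $N=3$, then either $R=3$ and $w$ is orthonormal, or else $R=2$, $a_2^*=a_3^*$, the pair $(w_1,w_2)$ is orthonormal and $w_3\equiv0$.
\end{enumerate}
\end{cor}

\begin{rem}
(1) Corollary \ref{cor} and \eqref{energy} contain Theorems 1.2 and 1.3 of \cite{CGZ}. The latter theorem allows one more alternative, in which $w_3$ is a nonzero multiple of $w_2$; we see that it never occurs. Theorem \ref{th2} also proves the statement for general $N$ anticipated in \cite[Remark 1.2]{CGZ}. We do not decide whether $R<N$ can happen.

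(2) As in the proofs of \cite{CGZ}, the orbitals are ordered by their eigenvalues. Any other orthonormal system representing $\gamma_{u^n}$ is $O_nu^n$ with $O_n\in O(N)$, and $O_n$ converges along a subsequence. So parts 1 and 3 of Theorem \ref{th2} hold for every such choice, and so does part 2 when $R=N$.
\end{rem}

In \cite{CGZ}, existence is obtained by concentration-compactness and a strict binding inequality for fractional particle numbers. The limit $a\nearrow a_N^*$ is treated there through the eigenvalue form of the Lieb--Thirring inequality, a splitting lemma for eigenvalues from \cite{FGL2}, and De Giorgi--Nash--Moser estimates. Related results have since been obtained for trapping potentials \cite{GL,GLW}, for pseudo-relativistic fermions \cite{CDGW}, and for a Hartree interaction \cite{LWZ}, where a rank bound analogous to $R>N/2$ appears.

Our argument has three steps.

The first step is to relax orthonormality to the condition $\gamma_u\le1$. On this larger set the deficit $\Tr(-\Delta\gamma_u)-a_N^*\int\rho_{\gamma_u}^{5/3}$ is weakly lower semicontinuous, because the part of a sequence lost in the weak limit again obeys the Lieb--Thirring inequality. The direct method then gives a relaxed minimizer, and concavity shows that it is orthonormal. Since every optimizer of $a_N^*$, whatever its rank, is admissible in the relaxed problem, no trial state has to be orthonormalized.

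The second step applies the same splitting to the rescaled minimizers. Their weak limit is an optimizer and takes up more than half of the orbitals. By \eqref{strict}, the remaining orbitals are too few to carry any kinetic energy.

The third step uses the equation. It bounds $\Delta w^n$ in $L^2$, so uniform convergence follows by interpolation. It also shows that every nonzero limiting orbital has norm one.

Several of these ideas are borrowed. The relaxation, and the use of infinitely many Coulomb bound states to undo it, are due to Lieb and Simon \cite{LS} in Hartree--Fock theory. The splitting is that of Br\'ezis and Lieb \cite{BL}. The concavity argument is a version of those in \cite{GLN,FGL}. Rescaling minimizers and matching energy bounds follows Guo and Seiringer \cite{GS} and \cite{CGZ}, and \eqref{strict} is used to obtain compactness already in \cite{CGZ}. What we add is the observation that the relaxation works for the critical attractive term all the way up to $a_N^*$, together with the short arguments of Section \ref{s3}.

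Section \ref{s2} proves Theorem \ref{th1}, and Section \ref{s3} proves Theorem \ref{th2}.

\section{Existence of Minimizers for $E_a(N)$}\label{s2}

In this section we solve the relaxed problem and deduce Theorem \ref{th1}. For $u\in H^1(\R^3,\R^N)$ put
\[
T(u):=\int_{\R^3}|\nabla u|^2dx,\qquad P(u):=\int_{\R^3}|u|^{10/3}dx,\qquad C(u):=\int_{\R^3}\frac{|u|^2}{|x|}dx.
\]
The Gram matrix $G(u):=\big((u_i,u_j)\big)_{i,j}$ has the same nonzero eigenvalues as $\gamma_u$. Thus \eqref{astar} says that
\begin{equation}\label{LT}
a_N^*P(u)\le\|G(u)\|^{2/3}\,T(u).
\end{equation}
We define the relaxed constraint set and the deficit by
\[
\B:=\{u\in H^1(\R^3,\R^N):\ G(u)\le I\},\qquad D(u):=T(u)-a_N^*P(u).
\]
By \eqref{LT}, $D\ge0$ on $\B$, and
\[
\Q:=\{u\in\B:\ u\ne0,\ D(u)=0\}
\]
is the set of $u$ for which $\gamma_u$ is an optimizer of $a_N^*$ of norm one. A \emph{rotation} is a map $u\mapsto Ou$ with a constant matrix $O\in O(N)$. It preserves $\gamma_u$, the set $\B$, orthonormality, and all the functionals $T,P,C,D,\E_a$.

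We begin with the splitting of the deficit.

\begin{lem}\label{split}
Let $u^n\in\B$ and $u^n\rightharpoonup u$ in $H^1$. Then $u\in\B$, $C(u^n)\to C(u)$, and
\begin{equation}\label{Dsplit}
D(u^n)=D(u)+D(u^n-u)+o(1),\qquad \liminf_{n\to\infty}D(u^n-u)\ge0.
\end{equation}
In particular, $D$ is weakly lower semicontinuous on $\B$.
\end{lem}

\begin{proof}
Put $v^n:=u^n-u$. Expanding the squares gives
\[
G(u^n)=G(u)+G(v^n)+o(1),\qquad T(u^n)=T(u)+T(v^n)+o(1).
\]
Every subsequence of $u^n$ has a further subsequence converging to $u$ almost everywhere. So the Br\'ezis--Lieb lemma \cite{BL}, which holds with the same proof for vector-valued functions, gives $P(u^n)=P(u)+P(v^n)+o(1)$. This proves the identity in \eqref{Dsplit}.

Gram matrices are nonnegative, hence $G(u)\le I$ and $\|G(v^n)\|\le1+o(1)$. As $T(v^n)$ is bounded, \eqref{LT} yields $a_N^*P(v^n)\le T(v^n)+o(1)$, which is the inequality in \eqref{Dsplit}.

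Finally, on each ball $B_r$ we have $|x|^{-1}\in L^2$ and, by Rellich's theorem, $|u^n|^2\to|u|^2$ in $L^2$. The region $|x|>r$ contributes at most $N/r$ to $C$. Hence $C(u^n)\to C(u)$.
\end{proof}

The next lemma describes both the relaxed minimizers of $\E_a$ and the elements of $\Q$.

\begin{lem}\label{fill}
Let $a>0$ and $U\in\{0,V\}$. Suppose that $u$ minimizes $\F(v):=T(v)+\int U|v|^2dx-aP(v)$ over $\B$, and put $H:=-\Delta+U-\frac53a|u|^{4/3}$. Then, after a rotation,
\[
u=(u_1,\dots,u_R,0,\dots,0),\qquad 0\le R\le N,
\]
where $u_1,\dots,u_R$ are orthonormal eigenfunctions for the $R$ lowest eigenvalues $\mu_1\le\dots\le\mu_R<0$ of $H$. If $U=V$, then $R=N$.
\end{lem}

\begin{proof}
The potential of $H$ belongs to $L^2+L^\infty$, so $H$ is self-adjoint on $H^2(\R^3)$. Let $h(\cdot,\cdot)$ be its form on $H^1(\R^3)$, and write $h(\psi):=h(\psi,\psi)$. The strict convexity of $s\mapsto s^{5/3}$ gives, for every $v$,
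\begin{equation}\label{tangent}
\F(v)-\F(u)\le\sum_{i=1}^N\big(h(v_i)-h(u_i)\big),
\end{equation}
with strict inequality unless $|v|=|u|$ almost everywhere.

Rotate $u$ so that $G(u)$ is diagonal. Replacing $u_i$ by a function $\psi$ of norm at most one, orthogonal to the other components, keeps the system in $\B$. So \eqref{tangent} and minimality imply
\begin{equation}\label{swap}
h(u_i)\le h(\psi)\qquad\text{if }\psi\in H^1,\ \|\psi\|_2\le1,\ \psi\perp u_j\text{ for all }j\ne i,
\end{equation}
strictly unless $|\psi|=|u_i|$ almost everywhere. If $u_i\ne0$, the choice $\psi=0$ gives $h(u_i)<0$, and then the choice $\psi=u_i/\|u_i\|_2$ gives $\|u_i\|_2=1$. The nonzero components, say $u_1,\dots,u_R$, are therefore orthonormal.

Rotate these $R$ components so that $h(u_i,u_j)=\mu_i\delta_{ij}$ with $\mu_1\le\dots\le\mu_R$. The matrix $G(u)$ is unchanged, so \eqref{swap} still holds and $\mu_R<0$. For $i\le R$, the Euler--Lagrange equation of \eqref{swap} is $h(u_i,\psi)=\mu_i(u_i,\psi)$ for all $\psi$ orthogonal to the other components. The same identity holds for $\psi=u_j$, and hence $Hu_i=\mu_iu_i$. By \eqref{swap} with $i=R$, we have $h(\psi)\ge\mu_R\|\psi\|_2^2$ on $\{u_1,\dots,u_R\}^\perp$. Thus $\mu_1,\dots,\mu_R$ are the lowest eigenvalues.

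If $R<N$, then \eqref{swap} with $i=N$ gives $h\ge0$ on $\{u_1,\dots,u_R\}^\perp$. This is impossible for $U=V$, since then $H\le-\Delta-|x-y_1|^{-1}$, and the hydrogen operator has infinitely many negative eigenvalues.
\end{proof}

\begin{rem}\label{complex}
Let $u$ be a complex system with $G(u)\le I$, and take $U=0$, $a=a_N^*$. The operator $H$ is still real. Let $v\in\B$ consist of real orthonormal eigenfunctions for its $N$ lowest negative eigenvalues, completed by zeros if there are fewer than $N$. By the min-max principle, $\sum_ih(v_i)\le\sum_ih(u_i)$. Since \eqref{tangent} uses only convexity, it gives $D(u)\ge D(v)\ge0$. So real and complex orbitals define the same constant $a_N^*$.
\end{rem}

\subsection{Proof of Theorem \ref{th1}}

1. Let $0<a<a_N^*$ and $\eps:=a_N^*-a$. We write the energy as
\begin{equation}\label{decomp}
\E_a(u)=D(u)+\eps P(u)-\int_{\R^3}|V||u|^2dx.
\end{equation}
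Hardy's inequality gives $\|Vu\|_2\le2K\|\nabla u\|_2$. Together with \eqref{LT}, this shows that for $u\in\B$,
\begin{equation}\label{coercive}
\int_{\R^3}|V||u|^2dx\le2K\sqrt{N\,T(u)},\qquad
\E_a(u)\ge\frac{\eps}{a_N^*}T(u)-2K\sqrt{N\,T(u)}.
\end{equation}
Hence minimizing sequences for $\E_a$ on $\B$ are bounded in $H^1$. By Lemma \ref{split}, the set $\B$ is weakly closed, the first term of \eqref{decomp} is weakly lower semicontinuous, and the last term is weakly continuous. The second term is weakly lower semicontinuous because $P$ is a power of a norm. So $\E_a$ attains its minimum on $\B$.

By Lemma \ref{fill} with $U=V$, every minimizer on $\B$ is orthonormal. Therefore
\begin{equation}\label{relax}
E_a(N)=\min_{\B}\E_a,
\end{equation}
and the two problems have the same minimizers. The same lemma shows that each of them, after a rotation, solves \eqref{EL} with the $N$ lowest eigenvalues of $H_V$, all negative. The lowest eigenvalue is simple by \cite[Theorem 11.8]{LL}, so we have a ground state.

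2. The set $\Q$ is nonempty by \cite[Theorem 6]{FGL}; here is a direct proof. Multiplying by constants and dilating, we can choose a minimizing sequence for \eqref{astar} with $\|G(u^n)\|=P(u^n)=1$, so that $D(u^n)\to0$. A bounded sequence in $H^1$ that does not tend to zero in $L^{10/3}$ has, after translations, a subsequence with nonzero weak limit \cite[Lemma I.1]{Lions}. By Lemma \ref{split}, this limit lies in $\Q$.

For any $Q\in\Q$ and $t>0$, the system $t^{3/2}Q(t(x-y_1))$ belongs to $\B$ and has zero deficit. For $0<a<a_N^*$, \eqref{decomp} and \eqref{relax} thus give $E_a(N)\le\eps t^2P(Q)-tC(Q)$. Minimizing over $t$, we obtain
\begin{equation}\label{upper}
(a_N^*-a)E_a(N)\le-\frac{C(Q)^2}{4P(Q)}<0\qquad\text{for all }Q\in\Q,\ \ 0<a<a_N^*.
\end{equation}
Hence $E_a(N)\to-\infty$ as $a\nearrow a_N^*$. Since $E_a(N)$ is nonincreasing in $a$, it equals $-\infty$ for $a\ge a_N^*$. \qed

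\section{Limiting Behavior of Minimizers as $a\nearrow a_N^*$}\label{s3}

In this section we prove Theorem \ref{th2}. All the compactness we need is contained in the following lemma.

\begin{lem}\label{compact}
Let $w^n$ be orthonormal systems such that $D(w^n)\to0$ and $w^n\rightharpoonup w\ne0$ in $H^1$. Then $w\in\Q$, the rank $R$ of $\gamma_w$ satisfies $a_R^*=a_N^*$ and $R>N/2$, and
\begin{equation}\label{strong}
\nabla w^n\to\nabla w\ \text{ in }L^2,\qquad w^n\to w\ \text{ in }L^{10/3}.
\end{equation}
\end{lem}

\begin{proof}
Put $v^n:=w^n-w$. By Lemma \ref{split}, $w\in\Q$ and $D(v^n)\to0$. As $w$ minimizes $D$ over $\B$, Lemma \ref{fill} applies with $U=0$ and $a=a_N^*$. After one rotation, applied to $w$ and to all $w^n$, we may assume that $w=(w_1,\dots,w_R,0,\dots,0)$ with $w_1,\dots,w_R$ orthonormal. Then $a_R^*\le T(w)/P(w)=a_N^*\le a_R^*$. By \eqref{strict} we get $a_{2R}^*<a_N^*$, which forces $2R>N$.

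For $i\le R$ we have $\|w_i^n\|_2=1=\|w_i\|_2$. So $v_i^n\to0$ in $L^2$, and by interpolation also in $L^{10/3}$. If $R=N$, this gives $P(v^n)\to0$.

If $S:=N-R\ge1$, then $2S<N$, and \eqref{strict} gives $a_S^*>a_{2S}^*\ge a_N^*$. The last $S$ components of $v^n$ form the orthonormal system $\tilde v^n=(w^n_{R+1},\dots,w_N^n)$. Therefore
\[
T(v^n)\ge T(\tilde v^n)\ge a_S^*P(\tilde v^n)=a_S^*P(v^n)+o(1),
\]
that is, $(a_S^*-a_N^*)P(v^n)\le D(v^n)+o(1)$. Again $P(v^n)\to0$.

In both cases $T(v^n)=D(v^n)+a_N^*P(v^n)\to0$, and \eqref{strong} follows.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

\emph{Step 1. Convergence of the gradients.} By \eqref{upper}, there is $m>0$ with $\E_{a_n}(u^n)\le-m/\eps_n$ for all $n$. The second inequality in \eqref{coercive} then gives $T(u^n)=O(\eps_n^{-2})$. The first one, combined with \eqref{decomp}, gives
\begin{equation}\label{apriori}
\frac m{\eps_n}+D(u^n)\le\int_{\R^3}|V||u^n|^2dx=O(\eps_n^{-1}).
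\end{equation}
In particular, there is an index $k_*$ such that, along a subsequence,
\[
\eps_n\int_{\R^3}\frac{|u^n|^2}{|x-y_{k_*}|}dx\ge\frac mK.
\]
The systems $w^n$ defined by \eqref{wn} are orthonormal and satisfy
\[
T(w^n)=\eps_n^2T(u^n)=O(1),\qquad D(w^n)=\eps_n^2D(u^n)=O(\eps_n),\qquad C(w^n)\ge\frac mK.
\]
Along a further subsequence, $w^n\rightharpoonup w$ in $H^1$. By Lemma \ref{split}, $C(w)\ge m/K$, so $w\ne0$. All conclusions of Lemma \ref{compact} therefore hold. This proves part 1 except for the uniform convergence.

\medskip
\emph{Step 2. The energy.} The rescaled potential
\[
V_n(x):=\eps_nV(\eps_nx+y_{k_*})=-\sum_{k=1}^K\frac1{|x-z_k^n|},\qquad z_k^n:=\frac{y_k-y_{k_*}}{\eps_n},
\]
satisfies $\|V_nf\|_2\le2K\|\nabla f\|_2$ by Hardy's inequality. Hence, by \eqref{strong},
\[
\Big|\int_{\R^3}V_n\big(|w^n|^2-|w|^2\big)dx\Big|\le2K\|\nabla(w^n-w)\|_2\,\|w^n+w\|_2\to0.
\]
For $k\ne k_*$ we have $|z_k^n|\to\infty$, so $w(\cdot+z_k^n)\rightharpoonup0$, and Lemma \ref{split} gives $C(w(\cdot+z_k^n))\to0$. Thus $\int V_n|w^n|^2dx\to-C(w)$. Rescaling \eqref{decomp} and using $D\ge0$, we find
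\[
\eps_nE_{a_n}(N)=\frac{D(w^n)}{\eps_n}+P(w^n)+\int_{\R^3}V_n|w^n|^2dx\ge P(w)-C(w)+o(1).
\]
On the other hand, \eqref{upper} with $Q=w$ gives
\[
\eps_nE_{a_n}(N)\le-\frac{C(w)^2}{4P(w)}=P(w)-C(w)-\frac{\big(2P(w)-C(w)\big)^2}{4P(w)}.
\]
It follows that $C(w)=2P(w)$ and $\eps_nE_{a_n}(N)\to-P(w)$. Since $T(w)=a_N^*P(w)$, this is \eqref{energy}.

\medskip
\emph{Step 3. Uniform convergence and the limiting orbitals.} Let $\mu_1^n\le\dots\le\mu_N^n$ be the eigenvalues in \eqref{EL} for $u^n$. After rescaling, that equation reads
\begin{equation}\label{weq}
-\Delta w_i^n=\eps_n^2\mu_i^nw_i^n-\eps_nV_nw_i^n+\frac53a_n|w^n|^{4/3}w_i^n.
\end{equation}
Let $\hat h$ be the quadratic form of $\hat H:=-\Delta-\frac53a_N^*|w|^{4/3}$. By Hardy's inequality, $\eps_nV_nw_i^n\to0$ in $L^2$. Testing \eqref{weq} with $w_i^n$, and using $\|w_i^n\|_2=1$ and \eqref{strong}, we obtain
\begin{equation}\label{mu}
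\eps_n^2\mu_i^n\to\hat\mu_i:=\hat h(w_i),\qquad \hat\mu_1\le\dots\le\hat\mu_N.
\end{equation}
Since $H^1\subset L^{14/3}$, the right side of \eqref{weq} is now bounded in $L^2$. So $w^n$ is bounded in $H^2$, and $w\in H^2$.

For $f\in H^2(\R^3)$ and $r>0$, the Cauchy--Schwarz inequality on $|\xi|<r$ and on $|\xi|>r$ gives $\|\hat f\|_1\le c\,(r^{1/2}\|\nabla f\|_2+r^{-1/2}\|\Delta f\|_2)$. Optimizing in $r$ yields Agmon's inequality $\|f\|_\infty^2\le c'\|\nabla f\|_2\|\Delta f\|_2$. Applied to $f=w_i^n-w_i$, together with \eqref{strong}, it shows that $w^n\to w$ in $L^\infty$. This completes part 1.

Letting $n\to\infty$ in \eqref{weq} gives $\hat Hw_i=\hat\mu_iw_i$. Testing this with $w_i$ and comparing with \eqref{mu}, we get
\begin{equation}\label{key}
\hat\mu_i=\hat h(w_i)=\hat\mu_i\|w_i\|_2^2.
\end{equation}
By Lemma \ref{fill} with $U=0$ and $a=a_N^*$, the form $\hat h$ is negative definite on $\mathrm{span}\{w_1,\dots,w_N\}$. So for each $i$, \eqref{key} leaves two possibilities: either $w_i=0$ and $\hat\mu_i=0$, or $\hat\mu_i<0$ and $\|w_i\|_2=1$. By the ordering in \eqref{mu}, the nonzero components come first. For these components no mass is lost, so $w_i^n\to w_i$ in $L^2$, and by \eqref{strong} in $H^1$. They are therefore orthonormal, and their number is the rank $R$ of $\gamma_w$. This proves part 2. \qed

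\end{document}
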